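\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\T{\mathsf{T}}
\def\cO{\mathcal{O}}
\def\cC{\mathcal{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Sharp diffusion threshold for the boundary spike-layer]{Boundary spike-layer solutions of the singular Keller-Segel system: the sharp diffusion threshold for stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Keller-Segel system with logarithmic sensitivity $\chi\ln w$ and consumption $uw^m$ has a boundary spike-layer steady state on the half line whenever $\chi>|1-m|$. Carrillo, Li and Wang proved its stability for $m\geq1$, and for $0\le m<1$ when $\chi$ is large. We show that it is asymptotically stable throughout its range of existence if and only if the chemical diffusion coefficient satisfies $\eps\le\eps_*$, where $\eps_*\approx1.8417$ is an explicit algebraic number. For each $\eps>\eps_*$ it has growing oscillatory modes and is nonlinearly unstable when $(m,\chi)$ is near $(0,1)$. It is stable for every $\eps$ when $\chi+8m\ge2$. Stability requires only that the relative perturbations of the tail mass and of the chemical be small in $L^\infty$, and it comes with pointwise algebraic decay, at the optimal rate for the tail mass.
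\end{abstract}
\maketitle

\section{Introduction}
The singular chemotaxis system
\begin{equation}\label{KS}
\begin{cases}
u_t=u_{xx}-\chi[u(\ln w)_x]_x,\\
w_t=\eps w_{xx}-uw^m
\end{cases}
\end{equation}
goes back to Keller and Segel \cite{KS}. It describes bacteria of density $u$ which follow and consume a chemical of concentration $w$. The constants $\chi>0$ and $m\geq0$ measure chemotaxis and consumption, and $\eps>0$ is the ratio of the two diffusivities. We consider \eqref{KS} on $\R_+=[0,\infty)$ with
\begin{equation}\label{bc}
\begin{cases}
(u,w)(x,0)=(u_0,w_0)(x),\\
(u_x-\chi u(\ln w)_x)(0,t)=0,\quad w(0,t)=b>0,\quad (u,w)(+\infty,t)=(0,0).
\end{cases}
\end{equation}

For $\chi>|1-m|$ and each bacterial mass $\lambda>0$, Carrillo, Li and Wang \cite{CLW} found the unique steady state $(U,W)$ of this problem and showed that it becomes a boundary spike-layer as $\eps\to0$. Their main theorem gives its asymptotic stability under small perturbations in weighted Sobolev spaces in two cases: $m\geq1$, or $0\le m<1$ and $\chi\gg1$. Song and Li \cite{SL} later obtained convergence rates by weighted energy estimates. Bounded domains with $m=1$ are studied in \cite{CLWY}, and a related model with signal-dependent motility in \cite{CXX}. To our knowledge it has remained open whether $(U,W)$ is stable whenever it exists. The missing case $0\le m<1$ is the one in which \eqref{KS} has traveling bands.

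The answer depends on $\eps$, which does not enter the hypotheses of \cite{CLW}. There is an algebraic number $\eps_*\approx1.8417$ with the following properties.
\begin{enumerate}
\item[(i)] If $\eps\le\eps_*$, then $(U,W)$ is asymptotically stable for all $m\geq0$ and $\chi>|1-m|$. It is also stable for every $\eps>0$ if $\chi+8m\geq2$, which always holds when $m\geq1/7$. The perturbations need not decay, and their derivatives need not be small (Theorem \ref{thm1}).
\item[(ii)] If $\eps>\eps_*$, then $(U,W)$ is nonlinearly unstable for all admissible $(m,\chi)$ close to $(0,1)$ (Theorem \ref{thm2}).
\end{enumerate}

From \cite{CLW} we take the use of $\ln w$ and of the antiderivative of $u$. After normalization by the steady state, the linearized operator is of Euler type, so a weighted energy estimate reduces to an inequality for $2\times2$ matrices. The main new point is that an energy with a cross term is available exactly until a branch point of a limiting dispersion relation reaches the imaginary axis, and that this one critical energy can be adapted to all $(m,\chi)$. Such branch points are the classical sign of absolute instability \cite{HM,SS}. For traveling waves of \eqref{KS}, absolute instability was studied by Davis, van Heijster and Marangell \cite{DHM}. That it should produce growing modes in a slowly varying medium is a known principle \cite{HM}, which we prove in our setting by a normal family argument. For the nonlinear stability we use Carleson norms in the manner of \cite{KT,KL,Wang}.

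Section \ref{s2} recalls the steady state and states the results. Stability is proved in Section \ref{s3} and instability in Section \ref{s4}.

\section{Boundary spike/layer steady states and main results}\label{s2}
Throughout, $m\geq0$, $\chi>|1-m|$ and $\lambda,b,\eps>0$. Put
\[
a=\frac2{\chi+m-1},\qquad \gamma=\frac{\chi+1-m}{\chi+m-1},\qquad
k=\frac{\lambda(\chi+m-1)(\chi+1-m)}{2\eps(\chi+m+1)b^{1-m}},
\]
and use the variables $y=1+kx\geq1$ and $\tau=k^2t$. By \cite[Proposition 2.1]{CLW}, the steady state of mass $\lambda$ is
\begin{equation}\label{UW}
U=\lambda k\gamma y^{-\gamma-1},\qquad W=by^{-a},\qquad\text{so that}\quad UW^{m-1}=\eps k^2a(a+1)y^{-2}.
\end{equation}
With the tail masses $M=\int_x^\infty u$ and $\overline M=\int_x^\infty U=\lambda y^{-\gamma}$, we measure the perturbation by
\[
X=(\phi,\psi),\qquad \phi=1-M/\overline M,\qquad \psi=\chi\ln(W/w).
\]
Its initial value is denoted by $X_0$. For functions of $(y,\tau)$ set
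\[
\cC(f)=\sup_{y_0\geq1,\ \rho>0}\frac1\rho\int_0^{\rho^2}\!\!\int_{y_0}^{y_0+\rho}|f|\,dy\,d\tau,\qquad
[X]_T=\sup_{\tau<T}\sqrt\tau\|X_y\|_{L^\infty}+\cC(1_{\tau<T}|X_y|^2)^{1/2}.
\]
By a solution we mean one which is classical for $t>0$ and for which $X$ is continuous in $L^\infty$ for $\tau\geq0$, $\|X_y\|_{L^\infty}$ is locally bounded for $\tau>0$, and $[X]_T\to0$ as $T\to0$.

The threshold comes from the quintic $\Pi_\delta(z)=\sum_{j=0}^5c_jz^j$ with coefficients
\begin{equation}\label{cj}
\begin{gathered}
c_0=32,\qquad c_1=13+76\delta+4\delta^2,\qquad c_2=4(1+37\delta+10\delta^2+3\delta^3),\\
c_3=4\delta(49+49\delta-\delta^2+3\delta^3),\\
c_4=4\delta(1-\delta)^2(17+6\delta+\delta^2),\qquad c_5=16\delta(1-\delta)^4 .
\end{gathered}
\end{equation}
By Lemma \ref{quintic} below, $\Pi_\delta$ has a purely imaginary root for exactly one $\delta=\delta_*$ in $(0,1)$. We define
\[
\eps_*=1/\delta_*\approx1.8417 .
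\]

\begin{theorem}[Stability]\label{thm1}
Let $m\geq0$ and $\chi>|1-m|$, and assume that
\begin{equation}\label{range}
\eps\le\eps_*\qquad\text{or}\qquad \chi+8m\geq2 .
\end{equation}
For each $\kappa\in[0,2)$ there are $\delta_0,C>0$ with the following property. Let $u_0\geq0$ have mass $\lambda$, let $w_0>0$ satisfy $w_0(0)=b$, and let $X_0$ be uniformly continuous with
\[
\|X_0\|_{L^\infty}\le\delta_0,\qquad I_\kappa:=\|y^\kappa X_0\|_{L^\infty}<\infty .
\]
\begin{enumerate}
\item The problem \eqref{KS}-\eqref{bc} has a unique global solution. It satisfies $u\geq0$, $w>0$ and
\begin{equation}\label{point}
|X|+\min(y,\sqrt\tau)|X_y|\le CI_\kappa\,y^\gamma(y+\sqrt\tau)^{-\gamma-\kappa}.
\end{equation}
\item For $t\geq2$,
\begin{align*}
\|M-\overline M\|_{L^\infty}+\|u-U\|_{L^\infty}&\le CI_\kappa t^{-(\gamma+\kappa)/2},\\
\|w-W\|_{L^\infty}&\le CI_\kappa t^{-(\min(a,\gamma)+\kappa)/2},\\
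\|w_x/w-W_x/W\|_{L^\infty}&\le CI_\kappa t^{-(\min(1,\gamma)+\kappa)/2},\\
\|u-U\|_{L^1}&\le Ct^{-\gamma/2}\ln t .
\end{align*}
\item There are such data, with $I_\kappa$ arbitrarily small, for which
\[
\liminf_{t\to\infty}t^{(\gamma+\kappa)/2}\|M-\overline M\|_{L^\infty}>0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Instability]\label{thm2}
For each $\eps>\eps_*$ there is $\delta_1>0$ such that the following holds whenever $0\le m<\delta_1$ and $1-m<\chi<1+\delta_1$.
\begin{enumerate}
\item The linearization at $(U,W)$ has a non-real eigenvalue with positive real part and an exponentially decaying eigenfunction.
\item There are $c,x_0>0$, a smooth function $\Phi$ which decays exponentially with all its derivatives, numbers $\iota_n\to0$ and times $t_n$ with the following property. The data given by $X_0=\iota_n\Phi$ are positive, have mass $\lambda$ and satisfy $w_0(0)=b$. The corresponding solutions exist on $[0,t_n]$, and
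\[
\int_0^{x_0}|u(x,t_n)-U(x)|\,dx\geq c .
\]
\end{enumerate}
\end{theorem}

Thus \emph{$(U,W)$ is stable for all $m\geq0$ and $\chi>|1-m|$ if and only if $\eps\le\eps_*$}.

\begin{remark}
The weight of $(M-\overline M)^2$ in \cite{CLW} is $1/U$ for $m\geq1$ and $W^{m-1}/U$ for $m<1$. By \eqref{UW}, each is at least $c\overline M^{-2}$ in its range, so the norms used there control $\|X_0\|_{H^1}$. Hence Theorem \ref{thm1} with $\kappa=0$ covers all sufficiently small perturbations in those norms. It also removes the condition $\psi_0(\infty)=0$ of \cite{CLW}. The perturbations in Theorem \ref{thm2} tend to zero in the norms of \cite{CLW} as well.
\end{remark}

\begin{remark}
We do not claim that the condition $\chi+8m\geq2$ is optimal. For fixed $\eps>\eps_*$ we do not determine the exact stability boundary inside the triangle $m\ge0$, $1-m<\chi<2-8m$. Perturbations with $\|X_0\|_{L^\infty}$ large are not treated.
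\end{remark}

\section{Stability of the spike/layer steady state (Proof of Theorem \ref{thm1})}\label{s3}
We reduce the energy estimate to a matrix inequality and verify it in the two cases of \eqref{range}. We then derive pointwise linear estimates and close the nonlinear argument. For a matrix $B$ we write $\re B=(B+B^*)/2$.

\subsection{Reformulation of the problem}
Set
\[
\eta=\frac1\gamma>0,\qquad \ell=\frac{2m}{\chi+1-m}\geq0,\qquad K=(1+\ell)(1+\eta),\qquad \D=1-\eta y\partial_y .
\]
Then $u/U=1-\D\phi$. Since $M_t=M_{xx}-\chi(\ln w)_xM_x$, substitution of \eqref{UW} into \eqref{KS} gives
\begin{align*}
\eta^2y^2\phi_\tau&=-\D(1-\D)\phi+(1-\D\phi)\,(1-\D)\psi,\\
\eps^{-1}\psi_\tau&=\psi_{yy}-\frac{2a}y\psi_y-\frac{\psi_y^2}\chi+\frac{\chi a(a+1)}{y^2}\Big[(1-\D\phi)e^{(1-m)\psi/\chi}-1\Big].
\end{align*}
We have $a\chi=\gamma+1$, $a(1-m)=\gamma-1$ and $(a+1)\eta=1+\ell$. The problem therefore becomes
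\begin{equation}\label{eqX}
X_\tau=LX+N(X),\qquad X(1,\tau)=0,\qquad L=-\gamma^2y^{-2}EA(\D),
\end{equation}
where $E=\diag(1,\eps)$ and
\begin{equation}\label{A}
A(\mu)=\begin{pmatrix}\mu(1-\mu)&\mu-1\\ K\mu&q(\mu)\end{pmatrix},\qquad
q(\mu)=-\mu^2+\ell(1-2\mu)+\eta\mu+\ell\eta .
\end{equation}
In particular $L=E\partial_y^2+y^{-1}B_1\partial_y+y^{-2}B_2$ with constant matrices $B_1,B_2$. Write $\langle X\rangle=|X_y|+|X|/y$. Then $N(0)=0$ and, for bounded $X,\tilde X$,
\begin{equation}\label{N}
|N(X)-N(\tilde X)|\le C(\langle X\rangle+\langle\tilde X\rangle)\langle X-\tilde X\rangle .
\end{equation}
Conversely, a solution of \eqref{eqX} gives one of \eqref{KS}-\eqref{bc}, since the zero-flux condition reads $M_t(0,t)=0$.

The inequality we need is the following.
\begin{itemize}
\item[(D)] There are $\theta\in(0,1)$ and a real matrix $\T=\begin{pmatrix}h&-\beta\\-\alpha&g\end{pmatrix}$ with $\beta=\eps\alpha$ such that $\re\T>0$ and $\re(\T A(\theta+is))>0$ for all $s\in\R$.
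\end{itemize}

\begin{lemma}\label{energy}
Assume {\rm(D)}, and put $H=\T E^{-1}$ and $\varpi=y^{1-2\gamma(1-\theta)}$. Then $H$ is symmetric and positive definite, and for $X\in C_c^\infty((1,\infty);\mathbb C^2)$,
\begin{equation}\label{coer}
-\re\int_1^\infty X^*HLX\,\varpi\,dy\geq c\int_1^\infty\big(|X_y|^2+y^{-2}|X|^2\big)\varpi\,dy .
\end{equation}
\end{lemma}
\begin{proof}
Symmetry follows from $\beta=\eps\alpha$, and positivity from $h>0$ and $4hg>(\alpha+\beta)^2\geq4\alpha\beta$. Since $A(\theta+is)=s^2I+O(|s|)$ for large $|s|$, (D) gives $\re(\T A(\theta+is))\geq c(1+s^2)$. Write $X=y^{\gamma(1-\theta)}\tilde X(\gamma\ln y)$. The left side of \eqref{coer} equals $\gamma\re\int\tilde X^*\T A(\theta-\partial)\tilde X$, and Plancherel's theorem gives the claim.
\end{proof}

\subsection{Case $\chi+8m\geq2$}
\begin{proposition}\label{propA}
If $\chi+8m\geq2$, then {\rm(D)} holds for every $\eps>0$.
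\end{proposition}
\begin{proof}
The hypothesis is equivalent to $6\ell+3\eta\geq1$. Take $\theta=0.26$ and $\T=\diag(3K/7,1)$. The upper left entry of $\re(\T A(\theta+is))$ is positive, and the determinant is $KF/49$, where
\[
F=21(s^2+0.1924)(s^2-0.0676+0.48\ell+0.26\eta+\ell\eta)-4K(s^2+0.01).
\]
In $F$ the coefficients of $\ell$, $\eta$ and $\ell\eta$ are positive. It therefore suffices to check $F>0$ at $(\ell,\eta)=(1/6,0)$ and $(0,1/3)$. There $F$ is at least $21s^4-0.37s^2+0.0034$ and $21s^4-0.9s^2+0.023$, respectively. Both are quadratics in $s^2$ with negative discriminant.
\end{proof}

\subsection{Case $\eps\le\eps_*$}
We begin with the limiting symbol $A_0$, obtained by setting $\ell=\eta=0$ in \eqref{A}. With $\delta=1/\eps$, its dispersion relation is
\begin{equation}\label{P}
P(z,\mu):=\det(zE^{-1}+A_0(\mu))=\mu^4-\mu^3-(1+(1+\delta)z)\mu^2+(1+\delta z)\mu+\delta z^2 .
\end{equation}
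The two classical invariants of this quartic in $\mu$ are
\begin{align*}
J_2&=4+(2+5\delta)z+(1+14\delta+\delta^2)z^2,\\
J_3&=-16+(15-30\delta)z+(6-78\delta-12\delta^2)z^2+2(1+\delta)(1-34\delta+\delta^2)z^3 .
\end{align*}
Expanding, its discriminant is $(4J_2^3-J_3^2)/27=z\,\Pi_\delta(z)$, with $\Pi_\delta$ given by \eqref{cj}.

\begin{lemma}\label{quintic}
There is exactly one $\delta_*\in(0,1)$ for which $\Pi_{\delta_*}$ has a root on $i\R$. The polynomial $\Pi_{\delta_*}$ has two simple roots $\pm i\omega$ and three roots with negative real part, and
\begin{equation}\label{encl}
0.54296<\delta_*<0.54298,\qquad |\omega-0.5806|<3\cdot10^{-5}.
\end{equation}
\end{lemma}
\begin{proof}
Put
\begin{align*}
p_1&=13-1011\delta+1378\delta^2+979\delta^3+172\delta^4+12\delta^5,\\
p_2&=-4+693\delta+1379\delta^2+246\delta^3+78\delta^4+5\delta^5+3\delta^6,\\
p_3&=93+1626\delta+409\delta^2+100\delta^3+4\delta^4 .
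\end{align*}
For real $\omega$ write $\Pi_\delta(i\omega)=e_0+i\omega e_1$ with $e_0,e_1$ real. Then
\[
c_4e_1-c_5e_0=4\delta(1-\delta)^2(p_3-4p_2\omega^2),\qquad
c_0e_1-c_1e_0=4\omega^2\big(p_1-\delta(1-\delta)^2p_3\omega^2\big),
\]
and $c_1c_4-c_0c_5=4\delta(1-\delta)^2p_3>0$. Since $\Pi_\delta(0)\neq0$, an imaginary root exists if and only if
\begin{equation}\label{hur}
p_1>0,\qquad p_2>0,\qquad 4p_1p_2-\delta(1-\delta)^2p_3^2=0,
\end{equation}
and then $\omega^2=p_3/(4p_2)$.

The convex function $p_1$ is negative at $1/70$ and at $0.51$, hence between them. If $\delta<1/70$ and $p_1,p_2>0$, then
\[
4p_1p_2\le4(13-990\delta)(713\delta-4)\le4500\,\delta<93^2\delta\le\delta(1-\delta)^2p_3^2 .
\]
On $[0.51,1)$ the functions $p_1$ and $p_2/\delta$ increase. The function $(1-\delta)p_3$ decreases there, because it is concave with negative derivative at $0.51$. So \eqref{hur} has at most one solution. The last expression in \eqref{hur} is about $-44$ at $0.54296$ and about $57$ at $0.54298$, and $p_1,p_2>0$ on this interval. This gives $\delta_*$ and \eqref{encl}. Finally,
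\[
\Pi_{\delta_*}(z)=(z^2+\omega^2)(c_5z^3+c_4z^2+c_1\omega^{-2}z+c_0\omega^{-2}),
\]
and the cubic factor has its roots in $\re z<0$ because its coefficients are positive and $c_1c_4>c_0c_5$.
\end{proof}

The double root of $P(i\omega,\cdot)$ determines the critical energy.

\begin{lemma}\label{crit}
Let $\delta=\delta_*$. The quartic $P(i\omega,\cdot)$ has a single multiple root $\mu_*=\theta+is_*$, with $0.32<\theta<0.325$ and $s_*\neq0$. There are
\begin{equation}\label{box}
0.33<\alpha_*<0.346,\qquad \beta_*=\eps_*\alpha_*<0.64,\qquad 2.04<g_*<2.1
\end{equation}
such that $\T_*=\begin{pmatrix}1&-\beta_*\\-\alpha_*&g_*\end{pmatrix}$ satisfies $\re\T_*>0$ and $\re(\T_*A_0(\theta+is))\geq0$ for all $s\in\R$.
\end{lemma}
\begin{proof}
A multiple root exists because the discriminant vanishes at $z=i\omega$. It is a root of
\[
(4\mu-1)P_\mu-16P=(11+8(1+\delta)z)\mu^2-(10+(10\delta-2)z)\mu-(1+\delta z+16\delta z^2).
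\]
By \eqref{encl} and the quadratic formula, the two roots of this polynomial lie within $5\cdot10^{-4}$ of $0.3216-0.0958i$ and $0.3994-0.1929i$. At the second one $|P_\mu|>0.4$, so $\mu_*$ is the first.

The kernel of $i\omega E^{-1}+A_0(\mu_*)$ is spanned by $\xi=(1,\nu)^\top$, where $\nu=\mu_*+i\omega/(1-\mu_*)$. Put $\varrho=1/\mu_*-1$ and determine the real numbers $\alpha_*,g_*$ by
\begin{equation}\label{left}
\varrho\nu-\alpha_*(\varrho|\nu|^2+\eps_*)+g_*\bar\nu=0 .
\end{equation}
Here $\nu=0.440+0.743i$ with error below $0.002$, while $\varrho\nu=0.185+1.754i$ and $\varrho|\nu|^2=1.385+0.635i$ with errors below $0.01$. So \eqref{left} has a unique solution, and it satisfies \eqref{box}. In particular $\re\T_*>0$.

Let $B(\mu)=\T_*(i\omega E^{-1}+A_0(\mu))$. Since $\T_*E^{-1}$ is real and symmetric,
\[
S(s):=\re B(\theta+is)=\re(\T_*A_0(\theta+is)).
\]
Equation \eqref{left} says that $\xi^*\T_*$ annihilates the first column $((1-\mu_*)\nu,\mu_*)^\top$ of the rank one matrix $i\omega E^{-1}+A_0(\mu_*)$. Thus $B(\mu_*)\xi=0$ and $\xi^*B(\mu_*)=0$. It follows that $S(s_*)\xi=0$ and that the adjugate of $B(\mu_*)$ is a nonzero multiple of $\xi\xi^*$.

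As $\det B$ has a multiple zero at $\mu_*$, Jacobi's formula gives $\xi^*B'(\mu_*)\xi=0$, whence $\xi^*S'(s_*)\xi=0$. The adjugate of $S(s_*)$ is also a multiple of $\xi\xi^*$. So, by Jacobi's formula again, $\det S$ has a multiple zero at $s_*$. But $\det S$ is an even polynomial of degree four, and therefore
\[
\det S(s)=\det(\re\T_*)\,(s^2-s_*^2)^2\geq0 .
\]
Since $S_{11}(s)=s^2+\theta(1-\theta-\beta_*)>0$, we obtain $S\geq0$.
\end{proof}

\begin{proposition}\label{propB}
If $0<\eps\le\eps_*$, then {\rm(D)} holds for all $\ell\geq0$ and $\eta>0$.
\end{proposition}
\begin{proof}
Take $\theta$ from Lemma \ref{crit} and let $\mu=\theta+is$. For $\T^\circ=\begin{pmatrix}1&0\\-1&2\end{pmatrix}$ we have $\re\T^\circ>0$, and the entries of $S=\re(\T^\circ A_0)$ satisfy
\[
S_{11}\geq s^2+0.21,\qquad S_{22}\geq2s^2+0.46,\qquad 2|S_{12}|=|2\theta-1+\bar\mu^2|\le s^2+0.47 .
\]
Hence $S>0$. On the segment from $\T^\circ$ to $\T_*$ the ratio $\beta/\alpha$ takes every value in $[0,\eps_*]$. This yields $\T_0=\begin{pmatrix}1&-\beta\\-\alpha&g\end{pmatrix}$ with
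\[
\beta=\eps\alpha,\qquad \re\T_0>0,\qquad\re(\T_0A_0)\geq0,\qquad 2\le g\le2.1,\qquad 0\le\beta<0.64\le g\theta .
\]

To pass from $A_0$ to $A$ we change only the upper left entry of $\T_0$. Put $q_1=1-2\mu$, $q_2=\mu$, $q_3=1$, $(n_1,n_2,n_3)=(\ell,\eta,\ell\eta)$, and
\[
h_j=\frac{g\theta+q_j(\theta)(2g\theta-\beta)}{1-\theta},\qquad \T=\T_0+\sum_{j=1}^3n_j\diag(h_j,0).
\]
By \eqref{A},
\[
\T A=\T_0A_0+\sum_{j=1}^3n_jQ_j,\qquad
Q_j=\begin{pmatrix}h_j\mu(1-\mu)-\beta\mu&h_j(\mu-1)-\beta q_j(\mu)\\ g\mu&gq_j(\mu)\end{pmatrix}.
\]
With $q_j$ now evaluated at $\theta$, the lower right entry of $\re Q_j$ is $gq_j>0$, and
\[
4\det\re Q_j=4g\theta q_j(1+q_j)(g\theta-\beta)+s^2\big[4gq_jh_j-(g+\beta q_j'-h_j)^2\big].
\]
The first term is positive. The bounds on $\theta,g,\beta$ give $q_j\geq0.32$, $h_j\geq1.24$, $h_1,h_2\le1.74$ and $h_3\le3.04$. Therefore $4gq_jh_j>3$ and $|g+\beta q_j'-h_j|\le1.5$, so each $\re Q_j$ is positive definite. Since $n_2=\eta>0$ and $n_1,n_3\ge0$, (D) follows.
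\end{proof}

\subsection{Linear estimates}
For the rest of this section we assume (D). We first estimate the Green function of $z-L$ with the Dirichlet condition at $y=1$. Write
\[
R=|z|^{-1/2},\qquad d(y)=\min(y,R).
\]

\begin{lemma}\label{green}
There is $\vartheta>0$ such that every $z\neq0$ with $|\arg z|\le\pi/2+\vartheta$ lies in the resolvent set of $L$ on $L^\infty(1,\infty)$. The kernel of $(z-L)^{-1}$ satisfies, uniformly in $z$,
\begin{equation}\label{G}
|G(y,y')|+d(y)|\partial_yG(y,y')|\le C\,d(y')\min\Big(1,\frac{d(y)}{d(y')}\Big)^{\gamma}e^{-c|y-y'|/R}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: energy bound.} Consider the Hilbert space of functions with $X(1)=0$ and $\|X\|^2=\int(|X_y|^2+d^{-2}|X|^2)\varpi<\infty$. After one integration by parts, the form
\[
\mathfrak a(X,Y)=\int Y^*H(z-L)X\,\varpi
\]
is bounded on this space, uniformly in $z$. By Lemma \ref{energy}, the part of $\mathfrak a(X,X)$ coming from $-L$ lies in a sector of half-angle less than $\pi/2$ around $\R_+$. Hence $|\mathfrak a(X,X)|\geq c\|X\|^2$ if $\vartheta$ is small. Sobolev's inequality on $[y,y+d(y)]$ gives
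\[
\varpi(y)|X(y)|^2\le Cd(y)\|X\|^2 .
\]
So the Lax-Milgram theorem provides the columns $X$ of $G(\cdot,y')$.

We now use exponential weights, as in \cite{CT}. If $\rho$ is bounded and $|\rho'|\le c/R$ with $c$ small, then $|\mathfrak a(X,e^{2\rho}X)|\geq c'\|e^\rho X\|^2$. If also $\rho(y')=0$, the left side is at most $C\varpi(y')|X(y')|\le C(\varpi d)^{1/2}(y')\|e^\rho X\|$. Letting $\rho$ increase to $c|y-y'|/R$, we get
\begin{equation}\label{G0}
|G(y,y')|\le C\Big(d(y)d(y')\frac{\varpi(y')}{\varpi(y)}\Big)^{1/2}e^{-c|y-y'|/R}.
\end{equation}
The weight $\rho=-cy/R$ shows likewise that $z-L$ is injective on bounded functions. Thus $G$ is the resolvent kernel on $L^\infty$.

\emph{Step 2: growth near the boundary.} Suppose that $2\le y_1\le R$, $(z-L)X=0$ on $(1,y_1)$, and $X(1)=0$. We claim that
\begin{equation}\label{grow}
|X(y)|\le C(y/y_1)^\gamma\sup_{[y_1/2,y_1]}|X|\qquad(1\le y\le y_1).
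\end{equation}
Since $\det A(\mu)=\mu(1-\mu)(1+\eta-\mu)(\mu+1+2\ell)$, the equation $LX=0$ has power solutions with the distinct exponents $-1<0<\gamma<2a+2$. So $\Xi=(X,yX_y)$ solves
\[
y\Xi_y=\big(\mathsf M+O(y^2/R^2)\big)\Xi,
\]
where the constant matrix $\mathsf M$ has these four eigenvalues. Use coordinates in which $\mathsf M$ is diagonal, and split $\Xi=\Xi_-+\Xi_+$ along the two lower and the two upper exponents.

A solution of $LX=0$ built from the lower exponents has finite norm on the right of \eqref{coer}. If it vanishes at $y=1$, it is therefore zero. Hence $X(1)=0$ implies $|\Xi_-(1)|\le C_0|\Xi_+(1)|$ with a fixed $C_0$. Because of the gap between $0$ and $\gamma$, this inequality persists for $y\le c R$, with $c$ small. There $y\partial_y\ln|\Xi_+|\geq\gamma-Cy^2/R^2$. Integrating, and using Gronwall's inequality on $[cR,R]$, we get $|\Xi(y)|\le C(y/y_1)^\gamma|\Xi(y_1)|$. The equation on $[y_1/2,y_1]$ then gives \eqref{grow}.

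The formal adjoint of $L$ in $L^2(dy)$ has the exponents $-1-2a<1-\gamma<1<2$. If $Y$ is an adjoint solution built from the lower two, then $\varpi^{-1}H^{-1}Y=O(y^{\gamma(1-2\theta)})$ has finite norm in \eqref{coer}, so $Y(1)=0$ again forces $Y=0$. Hence \eqref{grow} holds for the adjoint equation, with $1$ in place of $\gamma$.

\emph{Step 3: conclusion.} Put $y_1=d(\max(y,y'))$. If $\min(y,y')\geq y_1/4$, then $d(y)$ and $d(y')$ are comparable and $\varpi(y')/\varpi(y)\le C(1+|y-y'|/R)^C$. So \eqref{G0} gives the bound for $G$ in \eqref{G}.

If $y<y_1/4$, apply \eqref{grow} to the columns of $G(\cdot,y')$, using the bound just proved on $[y_1/2,y_1]$. If $y'<y_1/4$, apply the adjoint version in the same way to $G(y,\cdot)^*$, which is the Green function of the adjoint problem. Finally, the equation on $[y,y+d(y)]$ bounds $\partial_yG$, since the jump of $\partial_yG$ at $y'$ is $-E^{-1}$.
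\end{proof}

Put $r=\min(y,\sqrt\tau)$.

\begin{lemma}\label{semi}
Let $p>0$ with $\gamma-p\notin\{0,2,4,\dots\}$. If $f$ is bounded and $|f|\le y^{p-2}$, then
\begin{equation}\label{S}
|e^{\tau L}f|+r|\partial_ye^{\tau L}f|\le C_p\,y^\gamma(y+\sqrt\tau)^{p-2-\gamma}.
\end{equation}
\end{lemma}
\begin{proof}
Integrate \eqref{G} against $(y')^{p-2}$. For $y\geq R$ the result is at most $CR^2y^{p-2}$. For $y\le R$ it is at most
\[
C\Big(y^p+y^\gamma\int_y^R(y')^{p-1-\gamma}dy'+y^\gamma R^{p-\gamma}\Big).
\]
In all cases it is bounded by $Cd(y)^2y^{p-2}$ if $p<\gamma$, and by $CR^2y^\gamma(y+R)^{p-2-\gamma}$ if $p>\gamma$. Both bounds increase with $R$.

Represent $e^{\tau L}$ by the Dunford integral over the arc $|z|=1/\tau$ and the two rays $\arg z=\pm(\pi/2+\vartheta)$ issuing from it. On this contour $R\le\sqrt\tau$ and $r/d(y)\le|z\tau|^{1/2}$. This proves \eqref{S} for $p>\gamma$.

For $p<\gamma$ it bounds the left side of \eqref{S} by $C\min(y^{p-2},y^p/\tau)$, which is \eqref{S} for $y\geq\sqrt\tau$. In particular $|e^{\tau L/2}f|\le C\tau^{-1}y^{(p+2)-2}$. Applying $e^{\tau L/2}$ once more, we see that \eqref{S} for $p+2$ implies \eqref{S} for $p$ in the remaining region $y\le\sqrt\tau$. A finite induction completes the proof.
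\end{proof}

For short times we use the following estimate for the heat equation; see \cite{KL} and \cite[Sections 2 and 3]{Wang}. If $Y$ is the mild solution of $Y_\tau=EY_{yy}+f$, $Y(1,\tau)=0$, $Y(\cdot,0)=Y_0$, then for $0<T\le\infty$,
\begin{equation}\label{heat}
\sup_{\tau<T}\|Y\|_{L^\infty}+[Y]_T\le C\Big(\|Y_0\|_{L^\infty}+\sup_{\tau<T}\tau\|f\|_{L^\infty}+\cC(1_{\tau<T}f)\Big).
\end{equation}
The references treat the whole space. The half line follows by odd reflection, and $C$ is independent of $T$ by scaling.

Let $\cO=\{\tau\le y^2\}$ and $\Gamma_\kappa=y^\gamma(y+\sqrt\tau)^{-\gamma-\kappa}$, and define
\[
\|X\|_\kappa=\sup\frac{|X|+r|X_y|}{\Gamma_\kappa}+\cC(1_\cO y^{2\kappa}|X_y|^2)^{1/2},\qquad
|F|_\kappa=\sup\frac{r^2|F|}{\Gamma_0\Gamma_\kappa}+\cC(1_\cO y^\kappa F).
\]
Integrating first in $\tau$ shows that
\begin{equation}\label{car}
\cC\big(1_\cO\,\tau^{-1}(\sqrt\tau/y)^{j}\big)\le2/j\qquad(j>0).
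\end{equation}

\begin{proposition}\label{lin}
Let $0\le\kappa<2$. The solution of $X_\tau=LX+F$, $X(1,\tau)=0$, $X(\cdot,0)=X_0$ satisfies
\[
\|X\|_\kappa\le C\big(\|y^\kappa X_0\|_{L^\infty}+|F|_\kappa\big).
\]
\end{proposition}
\begin{proof}
Here the initial value is attained in $L^1_{\rm loc}$. Solutions with $|X|+\sqrt\tau|X_y|$ bounded on finite time intervals are unique, by Duhamel's formula for the heat equation and Gronwall's inequality. We construct one, assuming $\|y^\kappa X_0\|_{L^\infty}+|F|_\kappa=1$.

Let $Y$ be as in \eqref{heat}, with $Y_0=y^\kappa X_0$ and $f=1_\cO y^\kappa F$. Let $\zeta=y^{-\kappa}\zeta_0(\tau/y^2)$, where $\zeta_0$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. By \eqref{heat} and \eqref{car}, $\|\zeta Y\|_\kappa\le C$. We have $X=\zeta Y+Z$ with
\[
Z=\int_0^\tau e^{(\tau-\sigma)L}(F_1+F_2)(\sigma)\,d\sigma ,
\]
where $F_1=1_{\tau>y^2}F$ and $F_2$ collects the derivatives of $\zeta$ and the lower order terms of $L$. Thus
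\[
|F_1|\le Cy^{2\gamma-2}\tau^{-\gamma-\kappa/2}1_{\tau>y^2},\qquad
|F_2|\le Cy^{-1-\kappa}\tau^{-1/2}1_{\tau\le2y^2}.
\]
The bound $|F_j|\le Cy^{p-2}\tau^{-(p+\kappa)/2}$ therefore holds for all $p\le2\gamma$ if $j=1$, and for all $p\geq1-\kappa$ if $j=2$. In either case it holds for some $p'\in(0,2-\kappa)$ and some $p''>\gamma$ which are admissible in Lemma \ref{semi}. We estimate the contribution of each $F_j$ separately and still call it $Z$.

In $\cO$ we use $p'$ and obtain
\begin{equation}\label{Zout}
|Z|+\sqrt\tau|Z_y|\le Cy^{p'-2}\int_0^\tau\sigma^{-(p'+\kappa)/2}\sqrt{\frac{\tau}{\tau-\sigma}}\,d\sigma\le Cy^{-\kappa}(\sqrt\tau/y)^{2-p'-\kappa}.
\end{equation}
By \eqref{car}, this controls both parts of $\|Z\|_\kappa$ on $\cO$. For $\tau>y^2$ we use $p'$ when $\sigma<\tau/2$ and $p''$ when $\sigma>\tau/2$:
\begin{align*}
|Z|+y|Z_y|&\le Cy^\gamma\tau^{(p'-2-\gamma)/2}\int_0^{\tau/2}\sigma^{-(p'+\kappa)/2}d\sigma\\
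&\quad+Cy^\gamma\tau^{-(p''+\kappa)/2}\int_0^{\tau/2}(y+\sqrt\sigma)^{p''-1-\gamma}\frac{d\sigma}{\sqrt\sigma}
\le Cy^\gamma\tau^{-(\gamma+\kappa)/2}.
\end{align*}
Hence $\|Z\|_\kappa\le C$.
\end{proof}

\subsection{Proof of the stability theorem}
\begin{proof}[Proof of Theorem \ref{thm1}]
Condition (D) holds by Propositions \ref{propA} and \ref{propB}.

\emph{Existence.} By \eqref{N}, \eqref{car} with $j=2$, and the Cauchy-Schwarz inequality, on the unit ball of $\|\cdot\|_0$ we have
\[
|N(X)-N(\tilde X)|_0\le C(\|X\|_0+\|\tilde X\|_0)\|X-\tilde X\|_0,\qquad |N(X)|_\kappa\le C\|X\|_0\|X\|_\kappa .
\]
By Proposition \ref{lin}, the Picard iteration for \eqref{eqX} contracts on a ball $\|X\|_0\le C\delta_0$ when $\delta_0$ is small. Starting from zero, the iterates satisfy $\|X^{n+1}\|_\kappa\le CI_\kappa+C\delta_0\|X^n\|_\kappa$. The limit thus obeys $\|X\|_\kappa\le CI_\kappa$, which gives \eqref{point}. It is smooth for $\tau>0$ by parabolic regularity, and $w=We^{-\psi/\chi}>0$.

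\emph{Initial value and uniqueness.} Let $Y^0$ solve $Y^0_\tau=EY^0_{yy}$ with the same initial and boundary values. The odd extension of $X_0$ is bounded and uniformly continuous, so $Y^0\to X_0$ uniformly and $[Y^0]_T\to0$. For $T\le1$, \eqref{heat} gives
\[
\sup_{\tau<T}\|X-Y^0\|_{L^\infty}+[X-Y^0]_T\le C(\sqrt T+[X]_T^2).
\]
Since $[X]_1\le C\delta_0$, it follows that $[X]_T\to0$ and that $X\to X_0$ uniformly. For the difference of two solutions, \eqref{heat} and \eqref{N} bound the left side of \eqref{heat} by $o(1)$ times itself as $T\to0$. So they agree for a short time, and afterwards by Gronwall's inequality.

\emph{Sign of $u$.} The function $M$ is positive and continuous, and tends to zero uniformly as $x\to\infty$. For $t>0$ it solves $M_t=M_{xx}-\chi(\ln w)_xM_x$, so $M\le\lambda=M(0,t)$ by the maximum principle. Suppose that $M(x_2,t)-M(x_1,t)-\iota t$, with $\iota>0$, has a positive supremum on $\{0\le x_1\le x_2,\ t\le T\}$. It is then attained at a point with $t>0$ and $0<x_1<x_2$. There $M_x$ vanishes at $x_1$ and $x_2$, so $\iota\le M_{xx}(x_2,t)-M_{xx}(x_1,t)\le0$, a contradiction. Thus $u=-M_x\geq0$, and (1) is proved.

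\emph{Rates.} The $L^\infty$ bounds in (2) follow from \eqref{point} and
\[
M-\overline M=-\overline M\phi,\qquad u-U=-U\D\phi,\qquad w=We^{-\psi/\chi}.
\]
For $y\le\sqrt\tau$, the bound $\|X\|_0\le C$ gives $|u-U|\le C\tau^{-\gamma/2}/y$. The masses of $u$ and $U$ in $y\geq\sqrt\tau$ are $O(\tau^{-\gamma/2})$. Since $u\geq0$, this proves the $L^1$ bound.

\emph{Optimality.} Take $X_0=(\iota y^{-\kappa}(1-\zeta_0(y)),0)$ with $0\le\zeta_0\le1$ as above and $\iota>0$ small, so that $u_0>0$. Decompose $e^{\tau L}X_0=\zeta Y+Z$ as in the proof of Proposition \ref{lin}. At $y=n\sqrt\tau$, with $\tau\geq1$ and $n$ large and fixed, the first component of $Y$ is at least $\iota/2$, while $|Z|\le\iota y^{-\kappa}/8$ by \eqref{Zout}. Moreover $\|X-e^{\tau L}X_0\|_\kappa\le C\iota^2$. Hence $\phi\geq\iota y^{-\kappa}/4$ there for small $\iota$, which proves (3).
\end{proof}

\section{Instability of the spike/layer steady state (Proof of Theorem \ref{thm2})}\label{s4}
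Let $\mathcal Q$ be the open first quadrant, and let $0<\delta<1$. For large $z\in\mathcal Q$ we label the roots of \eqref{P} by
\[
\mu_1\sim\sqrt z,\qquad\mu_2\sim\sqrt{\delta z},\qquad\mu_3\sim-\sqrt{\delta z},\qquad\mu_4\sim-\sqrt z .
\]
We show that $\mu_1+\mu_2$ has a singularity in $\mathcal Q$ when $\eps>\eps_*$, and that this forces $L$ to have an eigenvalue there.

\subsection{The branch point}
\begin{lemma}\label{branch}
If $0<\delta<\delta_*$, then $\mu_1+\mu_2$ has no holomorphic extension to $\mathcal Q$.
\end{lemma}
\begin{proof}
By Lemma \ref{quintic}, the number of roots of $\Pi_\delta$ with $\re z>0$ is constant on $(0,\delta_*)$. The Routh table of
\[
8\Pi_{1/2}=4z^5+81z^4+1178z^3+716z^2+416z+256
\]
has first column $4,\ 81,\ 1142.6,\ 687.4,\ -22.2,\ 256$ to one decimal, so this number is two. The two roots are not real, since all $c_j>0$. Hence $\Pi_\delta$ has exactly one root $z_\delta$ in $\mathcal Q$, and it is simple. By Lemma \ref{quintic}, $z_\delta$ extends continuously to $\delta_*$ with $z_{\delta_*}=i\omega$.

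At a simple zero of the discriminant exactly two roots of $P$ meet. Nearby they have the form
\begin{equation}\label{puis}
\mu_\delta\pm c_\delta(z-z_\delta)^{1/2}+O(|z-z_\delta|),\qquad c_\delta\neq0 .
\end{equation}
Continue $\mu_1,\dots,\mu_4$ along the half-line $z=z_\delta+\sigma$, $\sigma>0$, on which they are distinct. They extend continuously to $(\sigma,\delta)\in[0,\infty)\times(0,\delta_*]$. The pair of labels which meet at $\sigma=0$ is locally constant in $\delta$, and hence constant.

We identify this pair at $\delta=\delta_*$. By Lemma \ref{crit}, $\re[\T_*(zE^{-1}+A_0(\mu))]>0$ when $\re z>0$ and $\re\mu=\theta$. So $P(z,\cdot)$ has no root on the line $\re\mu=\theta$ when $\re z>0$. Along the half-line, $\mu_1,\mu_2$ therefore stay to the right of this line, and $\mu_3,\mu_4$ stay to its left.

The double root $\mu_*$ lies on the line. By \eqref{puis}, the two roots near $\mu_*$ lie on opposite sides of it for some $z$ arbitrarily close to $i\omega$ with $\re z>0$. By connectedness they do so for all such $z$ near $i\omega$. Thus, for every $\delta\in(0,\delta_*]$, exactly one of $\mu_1,\mu_2$ belongs to the pair \eqref{puis}. Their sum has a square root singularity at $z_\delta$.
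\end{proof}

\subsection{Proof of the instability theorem}
\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $\eps>\eps_*$. As $(m,\chi)\to(0,1)$ we have $(\ell,\eta)\to(0,0)$. In Steps 1 and 2 all constants are independent of $\ell,\eta\le1$.

\emph{Step 1: decaying solutions.} Write $A(\mu)=-\mu^2I+\mu A'+A''$ with constant matrices $A',A''$. In the variable $z=\eta^2\Lambda y^2$, the equation $LX=\Lambda X$ becomes
\begin{equation}\label{ode}
\D^2X=A'\D X+(A''+zE^{-1})X,\qquad \D=1-2\eta z\partial_z .
\end{equation}
This equation does not contain $\Lambda$, and its solutions are holomorphic in $\re z>0$. Put $\Sigma=\sqrt zE^{-1/2}$ and $Y_\pm=\D X\pm\Sigma X$. For $|z|\geq1$,
\begin{equation}\label{Ypm}
2\eta z\partial_zY_\pm=\mp\Sigma Y_\pm+O(|Y_+|+|Y_-|).
\end{equation}
In the variable $\sqrt z$ this system has an irregular singular point of rank one at infinity, with distinct leading eigenvalues $\pm\gamma$, $\pm\gamma\sqrt\delta$. By the classical asymptotic theorem for such points \cite[\S12]{Wasow}, it has a fundamental system on $\re z>0$ whose members behave like powers of $z$ times $e^{\pm\gamma\sqrt z}$ and $e^{\pm\gamma\sqrt{\delta z}}$.

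Let the two decaying solutions of \eqref{ode} be the columns of a $2\times2$ matrix $\mathcal X(z)$, and put $\mathcal E=\det\mathcal X$. If $\mathcal X(z_0)\xi=0$ with $z_0\in\mathcal Q$ and $\xi\neq0$, then $\mathcal X(z_0y^2)\xi$ is an exponentially decaying eigenfunction of $L$ with eigenvalue $\gamma^2z_0\in\mathcal Q$. For (1) it thus suffices to find a zero of $\mathcal E$ in $\mathcal Q$.

By \eqref{Ypm}, there is $r_0$ such that $4|Y_-|^2-|Y_+|^2$ increases along rays in $\mathcal Q_0=\{z\in\mathcal Q:|z|>r_0\}$. For a decaying solution it tends to zero, so $2|Y_-|\le|Y_+|$. Consequently
\begin{equation}\label{cone}
|\D X|\le3|\Sigma X|,\qquad \re\big((\Sigma X)^*\D X\big)\geq0\qquad\text{in }\mathcal Q_0 .
\end{equation}
So $\mathcal X$ is invertible in $\mathcal Q_0$, and $\mathcal R=(\D\mathcal X)\mathcal X^{-1}$ is $O(|z|^{1/2})$ there. Wherever $\mathcal E\neq0$,
\begin{equation}\label{ric}
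\mathcal R^2-2\eta z\mathcal R'=A'\mathcal R+A''+zE^{-1},\qquad
\operatorname{tr}\mathcal R=2-2\eta z\,\mathcal E'/\mathcal E .
\end{equation}

\emph{Step 2: existence of a zero.} Suppose that $\mathcal E$ has no zero in $\mathcal Q$ along a sequence $(\ell,\eta)\to(0,0)$. By Montel's theorem, along a subsequence $\mathcal R\to\mathcal R_0$ locally uniformly in $\mathcal Q_0$. Passing to the limit in \eqref{ric}, with $A'_0=\lim A'$, gives
\[
zE^{-1}+A_0(\mu)=-(\mu+\mathcal R_0-A_0')(\mu-\mathcal R_0).
\]
Hence $\det(\mu-\mathcal R_0)$ divides $P(z,\mu)$. By \eqref{cone}, each eigenvalue $\mu$ of $\mathcal R_0$ satisfies $\re(\mu/\sqrt z)\geq0$. Therefore $\operatorname{tr}\mathcal R_0=\mu_1+\mu_2$ for large $|z|$.

Fix $z_1\in\mathcal Q_0$ and normalize $\mathcal X(z_1)=I$. Then $\D\mathcal X(z_1)$ is bounded. Gronwall's inequality for \eqref{ode} along segments gives $|\mathcal X|\le e^{C/\eta}$ on each compact subset of $\mathcal Q$. The functions $\eta\ln|\mathcal E|$ are thus harmonic in $\mathcal Q$, locally uniformly bounded above, and zero at $z_1$. By Harnack's inequality they are locally uniformly bounded, and so are their gradients.

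By \eqref{ric}, the functions $\operatorname{tr}\mathcal R$ then form a normal family on all of $\mathcal Q$. A limit is a holomorphic extension of $\mu_1+\mu_2$, which contradicts Lemma \ref{branch}. This proves (1).

\emph{Step 3: nonlinear instability.} We use the dominant eigenvalue argument of Guo and Strauss \cite{GS}. On $L^2(1,\infty)$, with domain $H^2\cap H^1_0$, the operator $L$ is a relatively compact perturbation of $E\partial_y^2$. It generates an analytic semigroup, and its spectrum outside $(-\infty,0]$ consists of isolated eigenvalues. By (1) there is an eigenvalue $\Lambda$ of maximal real part $\varsigma>0$.

By Step 1, a corresponding eigenfunction $\Psi$ decays exponentially with all its derivatives. Its first component is not identically zero, since otherwise the first equation would make the second component constant. Multiplying $\Psi$ by a constant, we may assume that its first component equals $1$ at some $y_0=1+kx_0$. Put $\Phi=\re\Psi$.

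Let $\mathcal B=H^{7/4}\cap H_0^1\subset W^{1,\infty}$. By \eqref{N}, $N:\mathcal B\to L^2$ is locally Lipschitz and $\|N(X)\|_{L^2}\le C\|X\|_{\mathcal B}^2$ near zero. Standard semigroup theory \cite[Chapters 1 and 3]{Henry} gives local solvability of \eqref{eqX} in $\mathcal B$, continuation while the norm stays bounded, and
\[
\|e^{\tau L}\|_{L^2\to\mathcal B}\le C\tau^{-7/8}e^{3\varsigma\tau/2}.
\]
Take $X_0=\iota\Phi$. For small $\iota$ these data are positive, and $\Phi(1)=0$ gives the required mass and boundary value. Duhamel's formula and a continuity argument yield $\iota_0>0$ such that the solution exists and satisfies
\[
\|X(\tau)-\iota\re(e^{\Lambda\tau}\Psi)\|_{\mathcal B}\le C\iota^2e^{2\varsigma\tau}\qquad\text{as long as }\iota e^{\varsigma\tau}\le\iota_0 .
\]
Choose $\tau_n\to\infty$ with $e^{\Lambda\tau_n}>0$, and put $\iota_n=\iota_0e^{-\varsigma\tau_n}$ and $t_n=\tau_n/k^2$. After decreasing $\iota_0$, we obtain $\phi(y_0,\tau_n)\geq\iota_0/2$. Therefore
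\[
\int_0^{x_0}\big(u(x,t_n)-U(x)\big)dx=\overline M(x_0)\,\phi(y_0,\tau_n)\geq\tfrac12\iota_0\overline M(x_0),
\]
which proves (2).
\end{proof}

\end{document}
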